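\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{{\rm id}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\dsl}{\partial\kern-7pt/\ }
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad\diamond$\bigskip}

\begin{document}

\begin{center}
{\Large CARTIER ISOMORPHISM AND FLAT CONNECTIONS\\[2pt]
ON $\C_q[G]$ AT ROOTS OF UNITY}\\[12pt]
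Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We prove an analogue, for quantum groups at odd roots of unity, of Cartier's theorem in characteristic $p$. For every simple group $G$ and every bicovariant calculus attached to a representation, with finitely many roots excluded, the algebra of all classical differential forms on $G$ embeds in the de Rham cohomology of $\C_q[G]$. It is the entire cohomology for a cofinal family of calculi in every Lie type and, up to one further generator, for the standard calculus on $\C_q[SL_n]$. The reduced form of $\C_q[SL_n]$ therefore has cohomology $\Lambda({\mathfrak{gl}}_n^*)$, as Gomez and Majid expected for $n=2$. We then solve the nonlinear zero curvature equation: regular flat connections on the finite quantum group are equivalent to modules over the big cell of the classical group. We express the spectrum of the coupled Dirac operator in terms of $r$'th roots of the holonomy.
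\end{quote}

\section{Introduction}

This paper continues the study, begun by Gomez and Majid \cite{GM} and by Majid \cite{Ma}, of the noncommutative geometry of quantum groups when $q$ is a primitive $r$'th root of unity, $r$ odd. Those papers treat the $r^3$-dimensional reduced form of $\C_q[SL_2]$ with its 4-dimensional calculus. Two phenomena were found there by computer for $r=3,5,7$. The de Rham cohomology has dimensions $1,4,6,4,1$ in place of the generic $1,1,0,1,1$, and the eigenvalues of the Dirac operator are equally spaced around a circle. Both were expected for all odd $r$. We will prove this, but our main aim is the general theory of which it is the first case. That theory turns out to be a counterpart of differential geometry in characteristic $p$.

For generic $q$ the cohomology of the standard calculi was studied by Heckenberger and Sch\"uler \cite{HS}, and for $SL_n$ it is finite-dimensional and of classical type. At roots of unity there are results for quantum affine spaces, see for example \cite{GH}, but for quantum groups we know of nothing beyond the computations of \cite{GM}. In characteristic $p$, on the other hand, there is a complete picture. Cartier's theorem identifies the de Rham \emph{cohomology} of a smooth variety with the algebra of \emph{all} differential forms on its Frobenius twist \cite{Katz}. Flat connections are governed by their $p$-curvature, through the Azumaya property of the ring of differential operators \cite{BMR,OV}. The first phenomenon also occurs in the $q$-de Rham complex of a commutative algebra \cite{Sch}. Quantum Azumaya properties are known for algebras of $q$-difference operators on $G$, see \cite{GJS}.

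Our first result (Theorem~3.1) is a canonical injective map
\[ C^{-1}:\Omega(G)\longrightarrow H_{\rm dR}(\C_q[G]) \]
from the algebraic differential forms on the classical group, for every simple $G$ and every calculus attached to a representation. Our main result (Theorem~3.2) is that this accounts for all the cohomology in two cases. One is the standard calculus on $\C_q[SL_n]$, for all odd $r>1$ prime to $n$, where the bi-invariant form $\theta$ has to be adjoined. The other is a cofinal family of calculi on an arbitrary $\C_q[G]$. In particular, the extra modes in \cite{GM} are the invariant forms on classical $SL_2$. In the same two cases we pass to nonlinear gauge theory (Theorem~4.1). The regular solutions of $\extd\alpha+\alpha\wedge\alpha=0$ on the \emph{finite} quantum group, modulo gauge transformations, are the points of the big Bruhat cell of the \emph{classical} group, or of a cover of $GL_n$ in the standard case. We call this point $g$ the holonomy. For the Dirac operator $\dsl_\nabla$ on the reduced $\C_q[SL_n]$ coupled to such a connection we find (Corollary~5.2)
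\[ \det(t-1-\dsl_\nabla)=\det(t^r-g)^{r^{n^2-2}}. \]
The circle of eigenvalues in \cite{Ma} is the case $g=1$.

The main ingredient is Majid's braided version $B$ of the coordinate algebra \cite{Mabook}. By Koszul duality \cite{Pri}, de Rham cohomology is $\Ext$ over $B$ and flat connections are $B$-modules. At a root of unity $B$ is finite over a copy of the classical coordinate algebra, and this is the source of the classical group. The change of rings that we use is modelled on Ginzburg and Kumar \cite{GK}. The definition of $C^{-1}$ as a Bockstein map is modelled on the classical theory, and Koszulity in general type rests on Caldero's toric degeneration \cite{Cal}. For the smallest calculi outside type $A$ we prove only that $C^{-1}$ is injective. We also do not classify the irregular flat connections.

\section{Preliminaries}

Let $G$ be a simply connected complex simple group with Lie algebra $\cg$, maximal torus $T$, roots $\Phi$, weight lattice $P$, fundamental weights $\varpi_i$ and Coxeter number $h$. We normalise $(\alpha,\alpha)=2$ for short roots and let $\ell$ be the index of the root lattice in $P$. Throughout, $r>1$ is odd and prime to $\ell$, and also prime to $3$ if $G=G_2$. We fix a primitive $r$'th root of unity $\zeta$, put $q=\zeta^\ell$ and read $q^{(\lambda,\nu)}$ as $\zeta^{\ell(\lambda,\nu)}$.

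Let $U$ be Lusztig's divided power quantum group and $\CA=\C_q[G]$ its algebra of matrix coefficients. This is the specialisation at $v=\zeta$ of a free $\C[v^{\pm1}]$-algebra \cite{Lus}. We write $\CO$ for the local ring of $\C[v^{\pm1}]$ at $\zeta$, $\hbar=v-\zeta$, and use a subscript $\CO$ for forms over $\CO$.

We use the following standard facts \cite{DL,APW,BG}. The quantum Frobenius map makes $\C[G]$ a central Hopf subalgebra of $\CA$, over which $\CA$ is projective of rank $r^{\dim G}$. The reduced quantum group is $\bar\CA=\CA/\C[G]^+\CA$. Its dual $u$ is generated by $E_i,F_i$ and $K_\lambda$ for $\lambda\in P/rP$. Under $x\la a=a_{(1)}\langle x,a_{(2)}\rangle$, both $\CA$ and $\bar\CA$ are injective $u$-modules, with invariants $\C[G]$ and $\C$ respectively. The $R$-matrix lies in $u\tens u$. We take the convention in which its first leg lowers weights and its Cartan part is $q^{(\lambda,\nu)}$.

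\subsection{Braided group and its centre}

The braided group $B_G$ is the vector space $\CA$ with a modified product \cite[Ch.~7]{Mabook}. If $L_V\in B_G\tens\End(V)$ is the matrix of coefficients of a representation $\pi_V$, then this product is defined by
\begin{equation}\label{prod}
L_{V'}\,R\,L_V=R\,L_{V\tens V'}\quad{\rm in}\ B_G\tens\End(V\tens V').
\end{equation}
Put $X=(\id\tens\pi_V)R$ and $Y=(\pi_V\tens\id)R$. There are algebra maps $\eps:B_G\to\C$, $\phi:B_G\to u$ and $\delta:B_G\to B_G\tens u$ given by
\begin{equation}\label{coact}
\eps(L_V)=1,\qquad \phi(L_V)=YX,\qquad
\delta(L^\alpha{}_\beta)=\sum_{\gamma,\eta}L^\gamma{}_\eta\tens Y^\alpha{}_\gamma X^\eta{}_\beta .
\end{equation}
Here $\delta$ is a coaction and $(\eps\tens\id)\delta=\phi$. We let $B_G$ act on $u$-modules through $\phi$. The product (\ref{prod}) is a cocycle twist of the original one, viewed as a map of bicomodules \cite{DM}.

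Let $k_\lambda$ be the diagonal entry of $L_{V(\lambda)}$ at the highest weight vector of the Weyl module $V(\lambda)$. As $X$ and $Y$ are triangular, (\ref{prod}) and (\ref{coact}) give
\begin{equation}\label{k}
k_\lambda k_{\lambda'}=k_{\lambda+\lambda'},\qquad \delta(k_\lambda)=k_\lambda\tens K_{2\lambda}.
\end{equation}
We put $k_i=k_{\varpi_i}$. Then $k_i^r=k_{r\varpi_i}\in\C[G]$ is the classical $i$'th principal minor.

We need two versions of a triple $(B,Z,\hat G)$. The first is $(B_G,\C[G],G)$. The second is for $G=SL_n$. We apply the same construction to $\C_q[GL_n]$, with $R$ acting through $SL_n$, and let $B$ be the subalgebra with underlying space $\C_q[M_n]$. This is the algebra of braided matrices. It is generated by the entries of $L=L_{\C^n}$ with relations $R_{21}L_2RL_1=L_1R_{21}L_2R$. It maps onto $B_G$ by setting the quantum determinant $D$ to $1$, and (\ref{coact}) and (\ref{k}) still apply. We let $Z$ be generated by $D$ and the $r$'th powers, taken in $\C_q[M_n]$, of the matrix generators. These powers generate a central copy of $\C[M_n]$ in which the determinant is $D^r$ \cite[Ch.~7]{PW}. Thus $Z[D^{-1}]=\C[\hat G]$, where
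\[ \hat G=\{(g,\tau)\in GL_n\times\C^*\ |\ \det g=\tau^r\}. \]

In either version, let $Z^+\subset Z$ be the ideal of the identity of $\hat G$. Let $Z^\circ$ and $B^\circ$ be obtained by inverting all the $k_i^r$, and also $D$ in the second version. Then $Z^\circ=\C[\hat G^\circ]$, where $\hat G^\circ$ is the big Bruhat cell.

\begin{lemma}\label{galois}
(a) $Z$ is central in $B$ and $\delta(z)=z\tens1$ for $z\in Z$. The $Z^\circ$-module $B^\circ$ is projective of rank $\dim u$.

(b) The map ${\rm can}:B^\circ\tens_{Z^\circ}B^\circ\to B^\circ\tens u$, $b\tens b'\mapsto (b\tens1)\delta(b')$, is bijective.

(c) $\phi$ induces an isomorphism $B/Z^+B\cong u$.
\end{lemma}
\proof (a) The $R$-matrix acts as the identity on $V\tens V'$ if $u$ acts trivially on either factor. Hence $\delta$ is trivial on $Z$, and by (\ref{prod}) multiplication by $Z$ on either side is the original multiplication, for which $Z$ is central. Projectivity in the first version was recalled above. In the second, $\C[\hat G]$ is a central Hopf subalgebra of $\C_q[GL_n]$ with quotient $\bar\CA$, and an affine Hopf algebra finite over a central Hopf subalgebra is projective over it \cite[III.4]{BG}. The rank is constant since $\hat G$ is connected.

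(b) Both sides are projective $Z^\circ$-modules of the same rank, so it is enough to prove surjectivity. Let $u'$ be the set of $x\in u$ such that $1\tens x$ is in the image. The image then contains $B^\circ\tens u'$. Also $u'$ is a subalgebra: if ${\rm can}(\sum b\tens b')=1\tens x$ and ${\rm can}(\sum c\tens c')=1\tens y$, then ${\rm can}(\sum cb\tens b'c')=1\tens xy$.

By (\ref{k}) we have ${\rm can}(k_i^{-1}\tens k_i)=1\tens K_{2\varpi_i}$. As $r$ is odd, $u'$ contains every $K_\lambda$. Now label by $0$ and $1$ the basis vectors of $V(\varpi_i)$ of weights $\varpi_i$ and $\varpi_i-\alpha_i$. By triangularity,
\[ \delta(L^0{}_1)=L^0{}_1\tens K+c\,k_i\tens F_iK' \]
for some grouplike $K,K'$ and some scalar $c\ne0$. Applying can to $k_i^{-1}\tens L^0{}_1$ gives $F_i\in u'$. In the same way $L^1{}_0$ gives $E_i\in u'$. Hence $u'=u$.

(c) The identity lies in $\hat G^\circ$, so $\eps$ and $\phi$ extend to $B^\circ$. Applying $\eps\tens\id$ to (b) shows that $\phi$ is onto. It kills $Z^+$, and the dimensions agree by (a). \eproof

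\subsection{Exterior algebra}

Fix a finite nonempty set $\Pi$ of nonzero dominant weights. Let $F\subset B_G$ be spanned by $1$ and the entries of the $L_{V(\lambda)}$ for $\lambda\in\Pi$, and put $\CL=F\cap\ker\eps$. We assume that the $V(\lambda)$ for $\lambda\in\Pi\cup\{0\}$ are simple and pairwise non-isomorphic $u$-modules, as holds for large $r$. Then $\phi$ is injective on $F$ by Lemma~\ref{galois}(c).

Let $\{x_i\}$ be a basis of $\CL$, with dual basis $\{e^i\}$ of the space $\Lambda^1$ of left-invariant 1-forms. Writing $\delta(x_j)=1\tens\phi(x_j)+\sum_i x_i\tens f^i{}_j$, we have a bicovariant calculus
\begin{equation}\label{calc}
\Omega^1=\CA\tens\Lambda^1,\qquad \extd a=\sum_i(x_i\la a)e^i,\qquad e^ia=\sum_j(f^i{}_j\la a)e^j .
\end{equation}
For generic $q$ these are all the finite-dimensional bicovariant calculi, up to twists by central characters \cite{Macl,BS}. We do not normalise $\extd$ by the factor $\mu^{-1}$, $\mu=1-q^{-2}$, used in \cite{Ma}.

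There are two usual quadratic exterior algebras $\Lambda$, each specified by the subspace $\CN=(\Lambda^2)^*$ of $\CL\tens\CL$. The \emph{maximal} one has
\[ \CN=\Big\{\sum x\tens y\ \Big|\ \sum\phi(xy)\in\phi(\CL)\Big\}. \]
The \emph{Woronowicz} one, used in \cite{Ma}, is the quotient with relations $\ker(\Psi-\id)$, where $\Psi$ is the crossed module braiding \cite{Wor}. In both, $\extd:\Lambda^1\to\Lambda^2$ is minus the transpose of the product $\CN\to\phi(\CL)\cong\CL$. In both, $\Omega=\CA\tens\Lambda$ is a differential graded Hopf algebra \cite{Brz,Schu}. We put $\bar\Omega=\bar\CA\tens\Lambda$.

We call $r$ \emph{good} for the exterior algebra if, in addition to the above assumptions, $\Lambda^2$ has the same dimension as for generic $q$. This excludes only finitely many $r$, since $\phi$ is injective on $F^2$ for large $r$ and the remaining conditions are on the ranks of fixed matrices over $\C[v^{\pm1}]$. For good $r$, the forms of degree $\le2$ with their product and differential are the reduction modulo $\hbar$ of $\CO$-free forms $\Omega_\CO^{\le2}$.

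Write $|\lambda|=\langle\lambda,2\rho^\vee\rangle$. Our two main cases are as follows.

\begin{itemize}
\item[(S)] The \emph{standard} calculus. Here $G=SL_n$, $\Pi=\{\varpi_1\}$ and $\Lambda$ has the Woronowicz relations, with no further restriction on $r$. We take $B$ to be the braided matrices and regard $F$ as a subspace of $B$.
\item[(L)] The \emph{large} calculi. Here $G$ is arbitrary, $\Pi=\{\lambda\ne0:\ |\lambda|\le k\}$ and $\Lambda$ is maximal. The number $k$ is any positive multiple of an integer $k_0(G)$ fixed in the next proof, and $r\ge 2k+h$. We take $B=B_G$.
\end{itemize}

Case (S) for $n=2$ is the setting of \cite{GM,Ma}. In case (S), $\extd$ is the graded commutator with the bi-invariant form $\theta$ defined by $\theta(L^\alpha{}_\beta-\eps(L^\alpha{}_\beta))=\eps(L^\alpha{}_\beta)$, and $\theta^2=0$. Every calculus (\ref{calc}) is a quotient of a large one once $r$ is large enough.

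\subsection{Exterior derivative and Koszul duality}

\begin{lemma}\label{koszul}
In cases (S) and (L), filter $B$ by the powers of $F$. Then $\gr B$ is Koszul and $\Lambda$ is its quadratic dual. Moreover $\Lambda$ is the reduction of an $\CO$-free algebra $\Lambda_\CO$, and $r$ is good.
\end{lemma}
\proof A cocycle twist induces an isomorphism of bar complexes, and $F$ is a sub-bicomodule. We may therefore test Koszulity with the untwisted product.

In case (S), $\gr B\cong B$ is a twist of $\C_q[M_n]$, which has quadratic relations and a PBW basis and so is Koszul \cite{Pri}. The annihilator of $\ker(\Psi-\id)$ is the space of relations of the braided matrices \cite{GM2}. Hence $\Lambda$ is the quadratic dual.

In case (L), let $\CA_m$ be spanned by the coefficients of modules all of whose weights satisfy $|\nu|\le m$. Order the dominant weights first by $|\lambda|$ and then lexicographically. We use two results, both valid over $\Z[v^{\pm1}]$.

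First, $\CA$ has a filtration indexed by the dominant weights and refining the $\CA_m$. Its associated graded algebra is $\bigoplus_\lambda V(\lambda)^*\tens V(-w_0\lambda)^*$ with the Cartan product (\cite{Kas}, \cite[Ch.~29]{Lus}). Second, the dual canonical basis of $\bigoplus_\lambda V(\lambda)^*$ is indexed, through string parameters $s$, by the lattice points $(\lambda,s)$ of a rational polyhedral cone. The product of two basis elements is a power of $v$ times the element indexed by the sum, plus terms with lexicographically smaller $s$ \cite{Cal}.

It follows that, for any nonzero value of $v$, the Rees algebra $\bigoplus_m\CA_m$ has a filtration, finite in each degree, whose associated graded algebra is a cocycle twist of $\C[\Sigma]$. Here $\Sigma$ is the semigroup of all $(m,\lambda,s,s')$ with $|\lambda|\le m$ and $s,s'$ string parameters for the two factors. It is finitely generated, graded by $m$ and independent of $v$. By \cite{Bac,ERT} there is $k_0$ such that the $k$'th Veronese subalgebra of $\C[\Sigma]$ is Koszul whenever $k_0$ divides $k$. Twisting leaves $\Tor(\C,\C)$ unchanged, and passing to an associated graded algebra can only enlarge it. So $\bigoplus_m\CA_{mk}$ is Koszul, and in particular $(\CA_k)^m=\CA_{mk}$. Its quotient by the central non-zero-divisor $1\in\CA_k$ of degree one is then Koszul as well \cite[Ch.~2]{PP}.

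Since $r\ge2k+h$, the dominant weights with $|\lambda|\le2k$ lie in the lowest alcove. Their Weyl modules are thus simple and pairwise non-isomorphic over $u$ \cite{APW}. Hence $F=\CA_k$, the Koszul quotient just obtained is the untwisted form of $\gr B$, and $\phi$ is injective on $F^2=\CA_{2k}$. The last fact identifies $\CN$ with the kernel of $\CL\tens\CL\to{\rm gr}_2B$. So $\Lambda$ is the quadratic dual.

In both cases the same arguments apply for generic $v$, and the Hilbert series of $\gr B$ does not depend on $v$. By Koszulity neither does that of $\Lambda$, which gives the last assertion. \eproof

Priddy's theorem for augmented algebras with Koszul associated graded algebra \cite{Pri} now has two consequences. The algebra $B$ is generated by $\CL$, with defining relations
\begin{equation}\label{rel}
\sum x\cdot y=\Big(\sum xy\Big)\in\CL\qquad{\rm for}\quad \sum x\tens y\in\CN .
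\end{equation}
Also, for any left $B$-module $I$, the complex $I\tens\Lambda$ with differential
\begin{equation}\label{CE}
\extd(\psi\tens\xi)=\sum_i x_i\psi\tens e^i\xi+\psi\tens\extd\xi
\end{equation}
has cohomology $\Ext_B(\C,I)$. For $I=\CA$ and $I=\bar\CA$ this complex is $\Omega$ and $\bar\Omega$ respectively.

\section{De Rham cohomology}

Let $\Omega(G)$ be the algebra of algebraic differential forms on $G$. It is a graded Hopf algebra under pull-back by the group law. The cohomology $H(\Omega)$ is a graded Hopf algebra too, by the K\"unneth formula. Since $u$ acts trivially on $\C[G]$, we see from (\ref{calc}) that the elements of $\C[G]$ are closed and central in $\Omega$. Hence for $f\in\C[G]$ and any lift $\tilde f\in\CA_\CO$, the form $\extd\tilde f$ is divisible by $\hbar$.

\begin{theorem}\label{inj}
Let $G$ and $\Pi$ be arbitrary, let $\Lambda$ be either exterior algebra, and let $r$ be good. Let $\beta(f)$ be the class of $\hbar^{-1}\extd\tilde f$ modulo $\hbar$. Then $f\mapsto f$, $\extd f\mapsto\beta(f)$ extends to an injective map of graded Hopf algebras
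\[ C^{-1}:\Omega(G)\to H(\Omega). \]
\end{theorem}
\proof The form $\hbar^{-1}\extd\tilde f$ is closed because $\Omega^2_\CO$ is torsion free, and changing the lift changes it by an exact form. Since $\tilde f\tilde g$ lifts $fg$, the map $\beta$ is a derivation from $\C[G]$ to $H^1(\Omega)$. As $f$ is central modulo $\hbar$, we have
\[ \tilde f\,(\hbar^{-1}\extd\tilde g)-(\hbar^{-1}\extd\tilde g)\,\tilde f=\hbar\eta \]
for some 1-form $\eta$. Applying $\extd$ and dividing by $\hbar$ gives $\beta(f)\beta(g)+\beta(g)\beta(f)=0$ in cohomology. So $C^{-1}$ is a well-defined algebra map.

Write $\Delta\tilde f=\sum\tilde f_{(1)}\tens\tilde f_{(2)}+\hbar\xi$, using lifts of the classical coproduct. Bicovariance gives
\[ \Delta\beta(f)=\sum\beta(f_{(1)})\tens f_{(2)}+f_{(1)}\tens\beta(f_{(2)}), \]
the term $\extd\xi$ being exact. Hence $C^{-1}$ respects coproducts.

It is injective in degree $0$. Its kernel in degree $1$ is therefore a $\C[G]$-submodule stable under left and right translations, and so corresponds to an ${\rm Ad}$-invariant subspace of $\cg^*$. As $\cg$ is simple, it is enough to find one $f$ with $\beta(f)\ne0$.

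Take $\lambda\in\Pi$ and $f=k_{r\lambda}$, which has weight $r\lambda$ for the action $\la$. If $\beta(f)=0$, then we can choose the lift so that $\extd\tilde f\equiv0$ modulo $\hbar^2$. Now $k_\lambda-1$ lies in $\CL$ and acts as $K_{2\lambda}-1$. On the component $\tilde f'$ of $\tilde f$ of weight $r\lambda$ we get
\[ (v^{2r\ell(\lambda,\lambda)}-1)\tilde f'\equiv0 \pmod{\hbar^2}. \]
The first factor has a simple zero at $\zeta$ and $\tilde f'$ is nonzero modulo $\hbar$, a contradiction.

Finally, for $m\ge2$ the component $\Omega^m(G)\to\Omega^1(G)\tens\Omega^{m-1}(G)$ of the coproduct is injective. Indeed, on evaluating the second factor at the identity it becomes the $\C[G]$-linear extension of the inclusion $\Lambda^m\cg^*\subset\cg^*\tens\Lambda^{m-1}\cg^*$. So injectivity of $C^{-1}$ in degrees below $m$ implies injectivity in degree $m$. \eproof

Thus the extra cohomology at roots of unity is present for every group and every calculus (\ref{calc}). In cases (S) and (L) the whole of $\Omega$ lifts to $\CO$, by Lemma~\ref{koszul}. The formula for $\beta$ then defines a derivation of square zero on all of $H(\Omega)$, the Bockstein map.

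\begin{theorem}\label{cartier}
The map $C^{-1}$ gives isomorphisms of graded algebras
\[ H(\Omega)\cong\Omega(G)\quad\mbox{in case (L)},\qquad
H(\Omega)\cong\Omega(SL_n)\tens\Lambda[\theta]\quad\mbox{in case (S)}, \]
under which the Bockstein map is the classical exterior derivative. For the reduced quantum group they induce
\[ H(\bar\Omega)\cong\Lambda(\cg^*)\quad\mbox{in case (L)},\qquad
H(\bar\Omega)\cong\Lambda({\mathfrak{sl}}_n^*\oplus\C\theta)\quad\mbox{in case (S)}. \]
\end{theorem}
\proof We first find the size of the cohomology. Let $\hat\cg$ be the Lie algebra of $\hat G$ and let $K_\bullet$ be a free resolution of $\C=Z/Z^+$ over $Z$. By Lemma~\ref{galois}, $B$ is flat over $Z$ near the identity, and $B\tens_ZK_\bullet$ is a resolution of $u$ by $B$-bimodules which are free on the right. The identity is a smooth point, so
\[ \Tor^B_j(u,\C)=\Tor^Z_j(\C,\C)=\Lambda^j\hat\cg^*, \]
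and $u$ acts on this through its counit. If $I$ is an injective $u$-module, then ${\rm Hom}_B(\ ,I)={\rm Hom}_u(u\tens_B\ ,I)$ with ${\rm Hom}_u(\ ,I)$ exact. Hence
\begin{equation}\label{ext}
\Ext^j_B(\C,I)={\rm Hom}_u(\Tor_j^B(u,\C),I)=I^u\tens\Lambda^j\hat\cg,
\end{equation}
naturally in $I$.

Take $I=\CA$. Multiplication by $\C[G]$ and the left coaction of $\CA$ commute with $u$. So by (\ref{CE}) and naturality, $H^j(\Omega)$ is freely generated over $\C[G]$ by its left-invariant part, and this part has dimension $\binom{\dim\hat\cg}{j}$.

In case (L), Theorem~\ref{inj} embeds the left-invariant forms $\Lambda^j\cg^*$ in this part. The dimensions agree, so $C^{-1}$ is bijective.

In case (S), $\theta$ is closed and primitive, has square zero, and graded commutes with closed forms. So $C^{-1}$ extends to a Hopf algebra map on $\Omega(SL_n)\tens\Lambda[\theta]$. We claim that $\theta$ is not exact. The algebra $B$ is graded, and $\theta$ is the restriction to $\CL$ of the 1-cocycle $c(b)=\deg(b)\eps(b)$. If $\theta=\extd a$, then $c(b)1=b\la a-\eps(b)a$ for all $b\in B$, since both sides are cocycles and they agree on generators. For $b=D$ this reads $n=0$, which is absurd.

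The kernel of the extended map in degree $1$ corresponds to an invariant subspace of ${\mathfrak{sl}}_n^*\oplus\C\theta$. It contains neither summand and so is zero. The last paragraph of the proof of Theorem~\ref{inj} then gives injectivity in all degrees. Since $\dim\hat\cg=n^2$, the count of dimensions again gives bijectivity.

The Bockstein map and the classical derivative are derivations of square zero that agree on $\C[G]$ and kill $\theta$, so they agree. Finally, apply (\ref{ext}) to $\CA\to\bar\CA$. It shows that the algebra map $H(\Omega)\to H(\bar\Omega)$ is onto with kernel $\C[G]^+H(\Omega)$. Thus $H(\bar\Omega)$ is the fibre of $H(\Omega)$ at the identity. \eproof

In particular, the reduced $\C_q[SL_n]$ has $\dim H^j=\binom{n^2}{j}=\dim\Lambda^j$, and multiplication by $\theta$ is exact on its cohomology. For $n=2$ we obtain the dimensions $1,4,6,4,1$ of \cite{GM} for every odd $r>1$. We also see how the generic answer reappears. The cohomology of the Bockstein map is the classical de Rham cohomology of $G$, tensored with $\Lambda[\theta]$ in case (S), and the latter is what was found for generic $q$ in \cite{HS}. Some lower bound on $r$ is unavoidable in case (L), since if $\phi(F)=u$ then the calculus on $\bar\CA$ is the universal one, which is acyclic.

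\section{Flat connections and holonomy}

We remain in case (S) or (L) and turn to gauge theory on the reduced quantum group. A connection on a right $\bar\CA$-module $E$ is a map $\nabla:E\to E\tens_{\bar\CA}\bar\Omega^1=E\tens\Lambda^1$ with $\nabla(\psi a)=(\nabla\psi)a+\psi\tens\extd a$. Write $\nabla\psi=\sum_i\nabla_{x_i}\psi\tens e^i$. Pairing the curvature with $\sum x\tens y\in\CN$ gives $\sum\nabla_x\nabla_y-\nabla_{\sum xy}$. By (\ref{rel}), $\nabla$ is therefore flat exactly when $x\mapsto\nabla_x$ extends to an action of $B$. By (\ref{calc}), the Leibniz rule then becomes
\begin{equation}\label{leib}
b(\psi a)=\sum(b_{(0)}\psi)(b_{(1)}\la a),\qquad \delta(b)=\sum b_{(0)}\tens b_{(1)}.
\end{equation}
By Lemma~\ref{galois}(a), $Z$ acts on $E$ by $\bar\CA$-linear maps commuting with $\nabla$. This action is the analogue of the $p$-curvature, and we call it the \emph{holonomy}.

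We say that a flat connection is \emph{regular} if the $k_i$ act invertibly, and also $D$ in case (S). For $\dim E<\infty$ this is an open condition, and it holds for the trivial connection $(\bar\CA,\extd)$. An irregular example in case (S) is $\extd-\theta\wedge$, on which $L$ acts as zero.

\begin{theorem}\label{flat}
In cases (S) and (L), the functor
\[ E\longmapsto M=\{\psi\in E\ |\ \psi a=\eps(a)\psi\ \ \forall a\in\bar\CA\}, \]
with $Z$ acting by the holonomy, is an equivalence from regular flat connections on $\bar\CA$-modules to $\C[\hat G^\circ]$-modules. Its inverse is $M\mapsto B^\circ\tens_{Z^\circ}M$. If $\dim M<\infty$, then $E$ is a free $\bar\CA$-module of rank $\dim M$. The cohomology of the connection is
\[ H(E\tens\Lambda,\nabla)\cong\Ext_{\C[\hat G^\circ]}(\C_1,M), \]
where $\C_g$ denotes the simple module at the point $g$.
\end{theorem}
\proof A right $\bar\CA$-module is the same as a left $u$-comodule, by $\psi a=\sum\langle\psi_{(-1)},a\rangle\psi_{(0)}$. Convert this to the right coaction $\varrho(\psi)=\sum\psi_{(0)}\tens S^{-1}\psi_{(-1)}$. Then (\ref{leib}) is equivalent to $\varrho(b\psi)=\delta(b)\varrho(\psi)$, and $M$ is the space of coinvariants. So regular flat connections are precisely relative Hopf modules for the $u$-comodule algebra $B^\circ$.

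By Lemma~\ref{galois}(a),(b), $B^\circ$ is faithfully flat over $Z^\circ$ and its canonical map is bijective. It follows that $Z^\circ$ is its algebra of coinvariants. The equivalence is now Schneider's theorem for faithfully flat Hopf--Galois extensions \cite[Theorem~I]{Schn}.

Let $E_g=B^\circ\tens_{Z^\circ}\C_g$, which has dimension $\dim u$. The canonical map gives $E_g\tens E_g\cong E_g\tens u$ as comodules, with the coaction on the second factor. By the Krull--Schmidt theorem $E_g\cong u$, which is a free $\bar\CA$-module of rank one. A finite-dimensional $M$ is an iterated extension of modules $\C_g$. So $E$ is an iterated extension of $\dim M$ free modules of rank one, and hence is free.

Lastly, flat connections are modules over the smash product $\CD$ of $\bar\CA^{\rm op}$ and $B$ defined by (\ref{leib}). This is free as a right $B$-module, and $\CD\tens_B\C$ is the trivial connection, which is $E_1$. By (\ref{CE}), the cohomology of $\nabla$ is $\Ext_B(\C,E)=\Ext_\CD(E_1,E)$. Both arguments are modules over the central localisation $\CD\tens_ZZ^\circ$, so we may compute there and apply the equivalence. \eproof

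On $E=\bar\CA$ a connection has the form $\extd+\alpha\wedge$ with $\alpha\in\bar\Omega^1$, and isomorphisms are given by invertible elements $\gamma\in\bar\CA$. The modules $M$ of dimension one then give the following.

\begin{corol}\label{moduli}
Holonomy is a bijection from the regular solutions of $\extd\alpha+\alpha\wedge\alpha=0$, modulo $\alpha\mapsto\gamma^{-1}\alpha\gamma+\gamma^{-1}\extd\gamma$, onto the big cell $\hat G^\circ$. All the cohomology of such a connection vanishes unless it is gauge equivalent to $\alpha=0$.
\end{corol}

For example, on the 27-dimensional reduced $\C_q[SL_2]$ at $r=3$ this moduli space is a smooth variety of dimension four. Its tangent space at $\alpha=0$ is the $H^1$ of \cite{GM}. Every one of the linearised zero curvature modes found there is thus tangent to a family of solutions of the nonlinear equation.

\section{Dirac operator}

Let $V=V(\lambda)$ with $\lambda\in\Pi$. As in \cite{Ma}, we take $V$ as the spinor representation and the matrix units of $\End(V)$ as gamma-matrices. The Dirac operator coupled to a flat connection $(E,\nabla)$ is then
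\[ \dsl_\nabla=L_V-1\quad\mbox{on}\quad E\tens V, \]
where the entries of $L_V$ act through $\nabla$. For $n=2$ and the trivial connection, the Dirac operator of \cite{Ma} is $\mu^{-1}\dsl$ plus the constant $[3]/[4]$ contributed by the spin connection.

Let $\hat T$ be the maximal torus of $\hat G$. In case (L), put $T'=T$ and ${\rm Fr}(y)=y^r$. In case (S), let $T'$ be the diagonal torus of $GL_n$ and put ${\rm Fr}(y)=(y^r,\det y)$. In both cases ${\rm Fr}:T'\to\hat T$ is an isogeny of degree $r^{{\rm rank}\,G}$. The next result is in the spirit of the relation between the two centres of a quantum group found by De Concini, Kac and Procesi \cite{DKP}.

\begin{theorem}\label{dirac}
Let $g\in\hat G^\circ$, and let $g_s\in\hat T$ be conjugate to its semisimple part. For the flat connection $E_g$ with holonomy $g$,
\[ \det(t-1-\dsl_\nabla)=\prod_{{\rm Fr}(y)=g_s}\ \prod_{\nu}\Big(t-q^{(\nu,\nu)-(\lambda,\lambda+2\rho)}\,y^\nu\Big)^{r^{|\Phi|}}, \]
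where $\nu$ runs over the weights of $V$ with multiplicity.
\end{theorem}
\proof The left side is the value at $g$ of the characteristic polynomial of $L_V$ on the projective $Z^\circ$-module $B^\circ\tens V$. We first show that its coefficients are class functions.

The adjoint action of $U$ on $B$ is $x\cdot L_W=\sum\pi_W(S^{-1}x_{(2)})L_W\pi_W(x_{(1)})$, and it obeys $x\cdot(bb')=\sum(x_{(2)}\cdot b)(x_{(1)}\cdot b')$. These two formulae show that left multiplication by $L_V$ commutes with the tensor product action of $U$ on $B\tens V$. On $Z$ the subalgebra $u$ acts trivially, while $E_i^{(r)}$ and $F_i^{(r)}$ act by the vector fields of conjugation by the Chevalley generators of $\cg$. From their coproducts, $E_i^{(r)}$ and $F_i^{(r)}$ act on $B\tens V$ as covariant derivatives along these vector fields. An endomorphism commuting with a covariant derivative has characteristic polynomial annihilated by the vector field. So the coefficients are invariant under conjugation. The right side is also a class function, and conjugates of $\hat T$ are dense. It therefore suffices to take $g\in\hat T$.

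In case (S), the automorphism $L\mapsto sL$ of $B$, for $s\in\C^*$, commutes with $\delta$. It multiplies the holonomy by ${\rm Fr}(s)$ and the eigenvalues of $L$ by $s$. So in both cases we may assume that $g\in T$, with $D$ acting as $1$ in case (S).

Let $\tilde u$ be the De Concini--Kac algebra \cite{DK} modulo the $r$'th powers of the root vectors, that is, $u$ without the relations $K_\nu^r=1$. The formula $\phi(L_V)=YX$ lifts to a map $B_G\to\tilde u$ of $u$-comodule algebras. On Frobenius pull-backs it sends $L$ to the diagonal matrix with entries $K_{2r\nu}$. Choose $w\in T$ with $w^2=g$ and let $\tilde u_w=\tilde u/(K_\nu^r-w^\nu)$. This is a relative Hopf module of dimension $\dim u$ with holonomy $g$. So $\tilde u_w\cong E_g$ by Theorem~\ref{flat}.

By the triangular decomposition, $\tilde u_w$ is filtered as a left module by baby Verma modules $M(\chi)$ of dimension $r^{|\Phi|/2}$. The highest weight $\chi\in T$ runs over the solutions of $\chi^r=w$, and each occurs $r^{|\Phi|/2}$ times. In turn, $M(\chi)\tens V$ is filtered by the $M(\chi q^\nu)$, for $\nu$ a weight of $V$. The operator $L_V=R_{21}R$ preserves this filtration and acts on $M(\chi q^\nu)$ by
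\[ q^{(\nu,\nu)-(\lambda,\lambda+2\rho)}\,y^\nu,\qquad y=\chi^2q^{2\rho}. \]
This is the usual formula for the double braiding in terms of the ribbon element. It holds for Verma modules with $v$ and $\chi$ indeterminate, and so holds after specialising and passing to the quotient. As $r$ is odd, $y$ runs once over the solutions of $y^r=g$ in $T$, and the result follows. \eproof

\begin{corol}\label{sln}
For the standard calculus on the reduced $\C_q[SL_n]$ and the flat connection with holonomy $(g,\tau)$,
\[ \det(t-1-\dsl_\nabla)=\det(t^r-g)^{r^{n^2-2}}. \]
In particular, there are zero modes if and only if $1$ is an eigenvalue of $g$. For the trivial connection the eigenvalues of $\dsl$ are $q^m-1$ for $m=0,\dots,r-1$. Each has algebraic multiplicity $nr^{n^2-2}$, and the Jordan blocks have size at most $n$.
\end{corol}
\proof Here $y^\nu$ runs over the diagonal entries $y_i$, and the prefactor is a fixed $r$'th root of unity. As $y$ runs over a fibre of Fr, the entry $y_i$ takes as value each $r$'th root of the $i$'th eigenvalue of $g$ exactly $r^{n-2}$ times. Since $|\Phi|=n^2-n$, this gives the determinant and the multiplicities.

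The $n$-step filtration of $M(\chi)\tens V$ shows that $\prod_i(L^r-y_i^r)$ vanishes on it. For generic $w$ the algebra $\tilde u_w$ is semisimple with simple modules $M(\chi)$ \cite{DK}. So this polynomial in $L^r$, whose roots are the eigenvalues of $w^2$, vanishes on $\tilde u_w\tens V$. By continuity it does so for every $w$. At $w=1$ we get $(L^r-1)^n=0$. \eproof

For $n=2$, dividing by $\mu$ gives the eigenvalues $q^2[m]_q/[2]_q$, where $[m]_q=(1-q^m)/(1-q)$. This is the spectrum in \cite[Proposition~5.2]{Ma}, now for all odd $r>1$. For $r=3$ each eigenvalue has algebraic multiplicity $18$. The $14$, $12$ and $12$ eigenvectors listed in \cite{Ma} therefore leave $4$, $6$ and $6$ Jordan blocks of size two, which accounts for the $16$ non-diagonalisable modes there. When the holonomy is switched on, the single circle of eigenvalues separates into $n$ concentric regular $r$-gons, one for each eigenvalue of $g$.

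\end{document}
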